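\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title[A loop for an indefinite concave-convex Neumann problem]{A direct proof of the existence of a loop for an indefinite concave-convex Neumann problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the equation $-\Delta u=\lambda b(x)u^{q-1}+a(x)u^{p-1}$ under a Neumann boundary condition, with $1<q<2<p$ and sign-changing weights $a,b$. Ramos Quoirin and Umezu obtained a loop type subcontinuum of non-negative solutions as a limit of global bifurcation branches of regularized problems. We prove their theorem by one count of Leray--Schauder degrees for the original equation. The argument needs no connectedness assumption on the sets where $b$ is positive or negative, covers every subcritical $p$, and shows that the loop, with the origin removed, is a whole component of the set of nontrivial non-negative solutions.
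\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

Let $\Omega\subset\R^N$, $N\geq2$, be a smooth bounded domain with outer unit normal $\n$. We study the set of non-negative solutions of
\begin{equation}\tag{$P_\lambda$}
\begin{cases}
-\Delta u=\lambda b(x)|u|^{q-2}u+a(x)|u|^{p-2}u & \text{in }\Omega,\\
\frac{\partial u}{\partial\n}=0 & \text{on }\partial\Omega,
\end{cases}
\end{equation}
where
\begin{itemize}
\item $\lambda$ is a real parameter;
\item $1<q<2<p$;
\item the weights $a,b$ are H\"older continuous on $\overline\Omega$.
\end{itemize}
Solutions are classical. A solution is \emph{nontrivial} if $u\not\equiv0$, and \emph{positive} if $u>0$ on $\overline\Omega$.

The study of concave-convex problems goes back to Ambrosetti, Brezis and Cerami \cite{ABC}. When $b$ changes sign, there are two obstacles to a bifurcation analysis of $(P_\lambda)$. The nonlinearity has no derivative at $u=0$, and nontrivial non-negative solutions may vanish on open sets.

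Ramos Quoirin and Umezu \cite[Theorem 1.6]{RQU} nevertheless found a loop type subcontinuum through $(\lambda,u)=(0,0)$. They replace $bu^{q-1}$ by $(b-\epsilon)(u+\epsilon)^{q-2}u$ and apply local and unilateral global bifurcation theorems at two principal eigenvalues. They then determine the direction of bifurcation, show that the eigenvalues merge as $\epsilon\to0$, and pass to the limit in the branches. A separate argument excludes bifurcation from zero at $\lambda\neq0$. Regularization is also the method of \cite{RQU2}, which treats $\int_\Omega a\geq0$, and of Kaufmann, Ramos Quoirin and Umezu \cite{KRQU}, who allow more general nonlinearities and Dirichlet conditions.

Our purpose is to give a proof that needs none of these steps. Write
\[
\Omega^a_\pm=\{x\in\Omega:\pm a(x)>0\},\qquad \Omega^b_\pm=\{x\in\Omega:\pm b(x)>0\},
\]
and $d(x)=\operatorname{dist}(x,\partial\Omega^a_+)$. We assume:
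\begin{itemize}
\item[$(A_0)$] $\int_\Omega a<0$, and $\Omega^a_+$ meets both $\Omega^b_+$ and $\Omega^b_-$.
\item[$(A_1)$] $\Omega^a_+$ has smooth boundary, $\overline{\Omega^a_+}\subset\Omega$, and $a=\alpha^+d^\gamma$ in $\Omega^a_+$, where $\gamma>0$ and $\alpha^+$ is continuous and positive on $\overline{\Omega^a_+}$. Moreover, $p<\frac{2N}{N-2}$ if $N>2$.
\end{itemize}

\begin{thm}\label{main}
Assume $(A_0)$ and $(A_1)$. In $\R\times C(\overline\Omega)$, the set of pairs $(\lambda,u)$ such that $u$ is a nontrivial non-negative solution of $(P_\lambda)$ has a connected component $\cL$ which joins $(0,0)$ to itself, in the following sense: $(0,0)$ is a limit both of points of $\cL$ with $\lambda>0$ and of points of $\cL$ with $\lambda<0$. The set $\cC=\cL\cup\{(0,0)\}$ is compact and connected, and there are $\delta,\eta>0$ such that:
\begin{enumerate}
\item $\cC$ contains a point $(0,u_0)$ with $u_0$ positive, so that $\cC\neq\{(0,0)\}$.
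\item $\cC$ contains no point $(\lambda,0)$ with $\lambda\neq0$.
\item $\cC$ contains no point $(0,u)$ with $0<\|u\|_{C(\overline\Omega)}\leq\delta$.
\item For each $\lambda$ with $0<|\lambda|<\eta$, there are $(\lambda,u_1),(\lambda,u_2)\in\cC$ with $0<\|u_1\|_{C(\overline\Omega)}<\delta<\|u_2\|_{C(\overline\Omega)}$.
\end{enumerate}
\end{thm}

\begin{rem}
Theorem \ref{main} contains \cite[Theorem 1.6]{RQU}. Condition $(A_0)$ follows from the hypotheses $\int_\Omega a<0$ and $(H_0)$ of that theorem, and $(A_1)$ from its hypotheses $(H_1)$ and $(H_2)$. As in the work of Amann and L\'opez-G\'omez \cite{ALG}, from which $(H_2)$ is taken, continuity of $\alpha^+$ is understood up to $\partial\Omega^a_+$. The remaining hypotheses of \cite{RQU} are not needed, namely
\begin{itemize}
\item $\int_\Omega b\leq0$;
\item the connectedness of $\Omega^a_\pm$ and of $\Omega^b_\pm$, and $a<0$ in $\Omega\setminus\overline{\Omega^a_+}$;
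\item $p<\frac{2N+\gamma}{N-1}$ if $N>2$.
\end{itemize}
In \cite{RQU} the word ``loop'' refers to the merging of the endpoints of the approximating branches. Here it is a property of $\cC$ itself: the set $\cC\setminus\{(0,0)\}$ is connected and reaches the origin from both sides.
\end{rem}

The idea is as follows. Fix a ball in which $a>0$ and $\lambda b>0$, and keep only the solutions that do not vanish identically there. One eigenfunction test shows that these solutions do not exist for large $|\lambda|$, and stay away from zero while $\lambda$ does. The discarded solutions have degree $0$, because they disappear when a positive constant is added to the equation. At $\lambda=0$, on the other hand, the zero solution has degree $1$. This unit of degree leaves the origin towards $\lambda>0$, and the only place where it can end is the origin again, reached from $\lambda<0$.

Several ingredients are borrowed. The combination of degree with a separation lemma is that of Leray and Schauder \cite{LS} and Rabinowitz \cite{Ra}. The two degree computations are of a kind familiar from Amann's survey \cite{Am}. Bartsch and Mandel \cite{BM} used the degree to obtain continua of radial solutions issuing from $(0,0)$ for concave-convex Dirichlet problems in an annulus. Lemmas \ref{small} and \ref{ball} below sharpen arguments from \cite[Lemma 6.8 and Proposition 4.1]{RQU}.

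Like the earlier proofs, ours needs an upper bound for the solutions. In \cite{RQU} this bound is obtained by appeal to the method of \cite{ALG}. We prove it in full, by the blow-up method of Gidas and Spruck \cite{GS2}. Near $\partial\Omega^a_+$ we use moving planes, following Chen and Li \cite{CL} and Du and Li \cite{DL}. The estimate of \cite{DL} also prescribes the behavior of $a$ on its negative side, which we avoid by retaining only a differential inequality there.

Section 2 contains two elementary nonexistence results, and Section 3 the upper bound. Theorem \ref{main} is proved in Section 4, which uses only the statements of Lemmas \ref{small} and \ref{ball} and Proposition \ref{bound}.

\subsection{Notation}
\begin{itemize}
\item $X=C(\overline\Omega)$, with the maximum norm $\|\cdot\|$, and $O=(0,0)\in\R\times X$.
\item $s^\pm=\max\{\pm s,0\}$ and $f_\lambda(x,s)=\lambda b(x)(s^+)^{q-1}+a(x)(s^+)^{p-1}$.
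\item If $F\subset\R\times X$, then $F_\lambda=\{u:(\lambda,u)\in F\}$.
\item A set is \emph{clopen} if it is open and closed. A \emph{continuum} is a non-empty compact connected set.
\end{itemize}
Conditions $(A_0)$ and $(A_1)$ are in force throughout.

\section{Nonexistence results}

\begin{lem}\label{small}
There is $\delta>0$ such that, for every $\tau\in[0,1]$, the problem
\[
-\Delta u+(1-\tau)u=\tau a u^{p-1}\ \text{ in }\Omega,\qquad \frac{\partial u}{\partial\n}=0\ \text{ on }\partial\Omega
\]
has no non-negative solution with $0<\|u\|\leq\delta$.
\end{lem}

\begin{proof}
Otherwise there are solutions $u_n$, for parameters $\tau_n\to\tau$, with $0<\|u_n\|\to0$. By elliptic estimates, a subsequence of $v_n=u_n/\|u_n\|$ converges in $C^1(\overline\Omega)$ to a solution $v\geq0$ of the Neumann problem for $-\Delta v+(1-\tau)v=0$, with $\|v\|=1$. Testing with $v$ gives $v\equiv1$ and $\tau=1$. Integrating the equation for $u_n$ gives
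\[
\tau_n\int_\Omega au_n^{p-1}=(1-\tau_n)\int_\Omega u_n\geq0.
\]
Hence $\int_\Omega av_n^{p-1}\geq0$ for large $n$, and so $\int_\Omega a\geq0$, contrary to $(A_0)$.
\end{proof}

By $(A_0)$ there are $c>0$ and two balls $B_\pm\Subset\Omega$ of the same radius such that $a\geq c$ and $\pm b\geq c$ in $B_\pm$. Let $\sigma$ be the first Dirichlet eigenvalue of $-\Delta$ in these balls, and put
\[
\kappa=\frac{\sigma}{c},\qquad \Lambda=\kappa^{\frac{p-q}{p-2}},\qquad
B_\lambda=\begin{cases}B_+&\text{if }\lambda\geq0,\\ B_-&\text{if }\lambda<0.\end{cases}
\]

\begin{lem}\label{ball}
Let $u\in C^2(\overline\Omega)$ satisfy $u\geq0$, $u\not\equiv0$ and $-\Delta u\geq f_\lambda(x,u)$ in $B_\lambda$. Then
\[
|\lambda|\leq\Lambda\qquad\text{and}\qquad |\lambda|\leq\kappa\Big(\sup_{B_\lambda}u\Big)^{2-q}.
\]
\end{lem}

\begin{proof}
Let $\phi>0$ be a first Dirichlet eigenfunction of $B_\lambda$. Its outer normal derivative is negative, so Green's formula gives
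\[
c\int_{B_\lambda}\big(|\lambda|u^{q-1}+u^{p-1}\big)\phi\leq\int_{B_\lambda}(-\Delta u)\phi\leq\sigma\int_{B_\lambda}u\phi .
\]
Hence $u$ takes in $B_\lambda$ a value $s>0$ with $|\lambda|s^{q-2}+s^{p-2}\leq\kappa$. Then $|\lambda|\leq\kappa s^{2-q}$ and $s\leq\kappa^{1/(p-2)}$, and both assertions follow.
\end{proof}

\section{A priori bounds}

\begin{prop}\label{bound}
The non-negative solutions of $(P_\lambda)$ with $|\lambda|\leq\Lambda$ form a bounded subset of $X$.
\end{prop}

Put $r=p-1$. We use two classical facts.
\begin{itemize}
\item The equation $-\Delta V=V^r$ has no positive $C^2$ solution in $\R^N$ if $N\geq3$ and $1<r<\frac{N+2}{N-2}$ \cite{GS1}. The same holds for $N=2$ and every $r>1$, since positive superharmonic functions in the plane are constant.
\item (Phragm\'en--Lindel\"of.) A bounded subharmonic function in a half-space which tends to $0$ at every boundary point is non-positive.
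\end{itemize}

Write $y=(y',y_N)$, $H=\{y_N>0\}$ and $h(y)=(y_N^+)^\gamma$. Let $\cF$ be the set of measurable functions $V:\R^N\to[0,1]$ such that
\[
-\Delta V\leq hV^r\quad\text{in }\mathcal D'(\R^N),\qquad\text{with equality in }H.
\]
Such functions are of class $C^2$ in $H$.

Every sequence $(V_n)$ in $\cF$ has a subsequence which converges to some $V\in\cF$, weakly in $L^2_{\rm loc}(\R^N)$ and locally uniformly in $H$. Indeed, interior estimates give the convergence in $H$, and this suffices to pass to the limit in $hV_n^r$ because $h=0$ outside $H$. For the same reason the conclusion persists if the $V_n$ are defined on balls exhausting $\R^N$ and satisfy
\begin{equation}\label{approx}
0\leq V_n\leq1,\qquad -\Delta V_n=a_nV_n^r+e_n,\qquad a_n^+\to h,\qquad e_n\to0,
\end{equation}
where both limits are locally uniform.

\begin{lem}\label{liouville}
Every $V\in\cF$ vanishes in $H$.
\end{lem}

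\begin{proof}
For $t>0$ let $H_t=\{y_N<t\}$, $S_t=\{0<y_N<t\}$, $y^t=(y',2t-y_N)$, and
\[
W_t(y)=V(y)-V(y^t),\qquad m_t=\sup_{S_t}W_t^+,\qquad c_t=rhV^{r-1}\mathbf 1_{\{W_t>0\}}.
\]
We claim that $m_t=0$ for all $t>0$.

If $y\in H_t$, then $y^t\in H$ and $h(y)<h(y^t)$. Therefore
\begin{equation}\label{reflect}
-\Delta W_t\leq h(y)V(y)^r-h(y^t)V(y^t)^r\leq m_tc_t\quad\text{in }H_t.
\end{equation}
Let $z_t$ be the Dirichlet Green potential of $c_t$ in $H_t$. Since $0\leq c_t\leq rt^\gamma\mathbf 1_{S_t}$ in $H_t$, comparison with a function of $y_N$ gives
\begin{equation}\label{barrier}
0\leq z_t\leq\tfrac r2\,t^\gamma\big(t^2-(y_N^+)^2\big).
\end{equation}
The function $W_t-m_tz_t$ is bounded and subharmonic in $H_t$ and tends to $0$ on $\partial H_t$, so $W_t\leq m_tz_t$ in $S_t$. Thus
\begin{equation}\label{alt}
m_t>0\quad\Longrightarrow\quad\sup_{S_t}z_t\geq1.
\end{equation}
By \eqref{barrier} and \eqref{alt}, $m_t=0$ for small $t$.

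If the claim fails, then $t_*=\inf\{t:m_t>0\}$ is positive and finite, and $W_{t_*}\leq0$ in $S_{t_*}$ by continuity. By \eqref{alt} there are $t_k\to t_*$, $t_k\geq t_*$, and $\xi_k\in S_{t_k}$ with $z_{t_k}(\xi_k)\geq\frac12$. Translate in $y'$ so that $\xi_k$ lies on the $y_N$-axis, and call $V_k,c_k,z_k$ the translates of $V,c_{t_k},z_{t_k}$. By \eqref{barrier}, the points $\xi_k$ stay in a compact subset of $H_{t_*}$. Along a subsequence, $V_k\to\widetilde V\in\cF$, and $\widetilde W(y)=\widetilde V(y)-\widetilde V(y^{t_*})\leq0$ in $S_{t_*}$.

We check that $c_k(y)\to0$ for each $y\in S_{t_*}$. This is clear if $\widetilde V(y)=0$. If $\widetilde V(y)>0$, then $\widetilde W(y)<0$, for otherwise $y$ would be an interior maximum point of $\widetilde W$ at which
\[
-\Delta\widetilde W(y)=\big(h(y)-h(y^{t_*})\big)\widetilde V(y)^r<0 .
\]
In this case $c_k(y)=0$ for large $k$.

So $c_k\to0$ boundedly in $H_{t_*}$, and a subsequence of $(z_k)$ converges locally uniformly there to a harmonic function. By \eqref{barrier} this function is bounded and vanishes on $\partial H_{t_*}$, so it is zero. This contradicts $z_k(\xi_k)\geq\frac12$ and proves the claim.

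The claim says that $V$ is nondecreasing in $y_N$ in $H$. Suppose that $V\geq\varepsilon>0$ in a ball of radius $\rho$ contained in $H$. In the translate of this ball by $(0,t)$ we then have $-\Delta V\geq\varepsilon^rt^\gamma$, so $V\geq\varepsilon^rt^\gamma\rho^2/(2N)$ at its center. For large $t$ this contradicts $V\leq1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bound}]
Suppose that $u_n\geq0$ solves $(P_{\lambda_n})$, with $|\lambda_n|\leq\Lambda$ and $M_n=\|u_n\|\to\infty$. Since $q<2$, the functions $v_n=u_n/M_n$ satisfy
\[
-\Delta v_n=M_n^{r-1}a\,v_n^r+g_n,\qquad \|g_n\|<\varepsilon_n\to0 .
\]
Choose $\zeta\in C_c^\infty(\Omega^a_+)$ with $\int_\Omega\zeta=|\Omega|+|\partial\Omega|$, and solve $-\Delta w=1-\zeta$ in $\Omega$, $\frac{\partial w}{\partial\n}=1$ on $\partial\Omega$. The function $v_n-\varepsilon_nw$ has positive Laplacian in $\Omega\setminus\Omega^a_+$ and negative normal derivative on $\partial\Omega$. Its maximum is therefore attained at some $x_n\in\Omega^a_+$, and $v_n(x_n)\to1$. Put $\mu_n=M_n^{-(r-1)/(2+\gamma)}$. After passing to a subsequence, there are two cases.

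\smallskip
\emph{Case 1: $d(x_n)/\mu_n\to\infty$.} Let $\rho_n=(a(x_n)M_n^{r-1})^{-1/2}$. Then
\[
\frac{\rho_n}{d(x_n)}=\alpha^+(x_n)^{-1/2}\Big(\frac{\mu_n}{d(x_n)}\Big)^{1+\gamma/2}\to0,
\]
so $a(x_n+\rho_ny)/a(x_n)\to1$ locally uniformly by $(A_1)$. By interior estimates, a subsequence of $v_n(x_n+\rho_ny)$ converges locally uniformly to a solution $V\geq0$ of $-\Delta V=V^r$ in $\R^N$ with $V(0)=1$. It is positive by the strong maximum principle, which is impossible.

\smallskip
\emph{Case 2: $d(x_n)/\mu_n$ is bounded.} Let $\bar x_n\in\partial\Omega^a_+$ be a nearest point to $x_n$, and let $R_n$ be a rotation taking $(0,1)$ to the inner unit normal of $\Omega^a_+$ at $\bar x_n$. Put $\rho_n=\alpha^+(\bar x_n)^{-1/(2+\gamma)}\mu_n$. By $(A_1)$, the functions $V_n(y)=v_n(\bar x_n+\rho_nR_ny)$ satisfy \eqref{approx} with
\[
a_n(y)=\frac{a(\bar x_n+\rho_nR_ny)}{\alpha^+(\bar x_n)\rho_n^\gamma}.
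\]
So a subsequence converges to some $V\in\cF$.

We may assume that $\xi_n=(0,d(x_n)/\rho_n)\to\xi\in\overline H$. We have $V_n(\xi_n)=v_n(x_n)\to1$, and $-\Delta V_n\leq C$ in the ball of radius $2$ about $\xi$. Apply the mean value inequality to the subharmonic function $V_n+\frac{C}{2N}|y-\xi_n|^2$ and let $n\to\infty$. For $0<s<1$, we find that the mean of $V$ over the ball of radius $s$ about $\xi$ is at least $1-Cs^2$. But at least half of this ball lies in $H$, so the mean is at most $\frac12$ by Lemma \ref{liouville}. For small $s$ this is a contradiction.
\end{proof}

\section{Existence of a loop type subcontinuum}

Let $K:X\to X$ be the inverse of $1-\Delta$ under the Neumann condition, and set
\[
T_\lambda u=K\big(u^++f_\lambda(\cdot,u)\big),\qquad \Sigma=\{(\lambda,u)\in\R\times X:u=T_\lambda u\}.
\]
The map $(\lambda,u)\mapsto T_\lambda u$ is continuous, and compact on bounded sets. Suppose that $u=\tau T_\lambda u+t$ with constants $\tau\in[0,1]$ and $t\geq0$. Testing with $u^-$ gives $u\geq0$, and by elliptic regularity $u\in C^2(\overline\Omega)$ solves
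\begin{equation}\label{homotopy}
-\Delta u+(1-\tau)u=\tau f_\lambda(x,u)+t\ \text{ in }\Omega,\qquad\frac{\partial u}{\partial\n}=0\ \text{ on }\partial\Omega.
\end{equation}
In particular, $\Sigma_\lambda$ is the set of non-negative solutions of $(P_\lambda)$. We single out
\[
\cS=\{(\lambda,u)\in\Sigma: u\not\equiv0\text{ in }B_\lambda\}.
\]
By the strong maximum principle and Hopf's lemma, nontrivial non-negative solutions of $(P_0)$ are positive. It follows that $\cS_0=\Sigma_0\setminus\{0\}$, and that
\begin{equation}\label{S}
\cS\text{ is open in }\Sigma\qquad\text{and}\qquad\cS\cup\{O\}\text{ is compact.}
\end{equation}
Indeed, openness is clear from the definition at points with $\lambda\neq0$, and from positivity at points with $\lambda=0$. The second inequality of Lemma \ref{ball} shows that a limit of points of $\cS$ lies in $\cS$ if its $\lambda$-coordinate is nonzero, so $\cS\cup\{O\}$ is closed. It is bounded by the first inequality and Proposition \ref{bound}, and hence compact.

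Let $\delta$ be as in Lemma \ref{small}; any smaller positive number will also do. Since bounded closed subsets of $\Sigma$ are compact, there is $\eta>0$ such that
\begin{equation}\label{box}
\Sigma\text{ has no point with }|\lambda|\leq\eta\text{ and }\|u\|=\delta .
\end{equation}

\subsection{The degree count}
For a compact and relatively open subset $E$ of $\Sigma_\lambda$, put
\[
i_\lambda(E)=\deg(I-T_\lambda,U,0),
\]
where $U$ is any sufficiently small open neighborhood of $E$ in $X$. This number is additive over disjoint unions, and $i_\lambda(\emptyset)=0$. We use the homotopy invariance of the degree \cite{LS} in the following form:
\begin{itemize}
\item[(I)] If $J$ is a compact interval and $F$ is a compact, relatively open subset of $\Sigma\cap(J\times X)$, then $i_\lambda(F_\lambda)$ is the same for all $\lambda\in J$.
\end{itemize}
(Apply the usual statement to a small neighborhood of $F$ in $J\times X$.)

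\begin{lem}\label{index}
We have $i_0(\{0\})=1$. If $\lambda\neq0$ and $E$ is a compact, relatively open subset of $\Sigma_\lambda$ disjoint from $\cS_\lambda$, then $i_\lambda(E)=0$.
\end{lem}

\begin{proof}
By \eqref{homotopy} and Lemma \ref{small}, the homotopy $I-\tau T_0$, $0\leq\tau\leq1$, has no zero with $0<\|u\|\leq\delta$. This gives the first assertion.

The elements of $E$ vanish in $B_\lambda$, so we may take $U$ so small that
\[
\kappa\Big(\sup_{B_\lambda}|u|\Big)^{2-q}<|\lambda|\quad\text{for all }u\in U.
\]
If $i_\lambda(E)\neq0$, then $u=T_\lambda u+t$ has a solution in $U$ for small $t>0$. By \eqref{homotopy}, it is non-negative and $-\Delta u=f_\lambda(x,u)+t$. As $t>0$, it cannot vanish identically in $B_\lambda$. This contradicts Lemma \ref{ball}.
\end{proof}

The next result is the heart of the proof.

\begin{prop}\label{count}
There is no clopen subset $A$ of $\cS$ which, in some neighborhood of $O$, contains all points of $\cS$ with $\lambda>0$ and none with $\lambda<0$.
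\end{prop}

\begin{proof}
Suppose that $A$ is such a set. Decreasing $\delta$ and then $\eta$, we may assume that the neighborhood contains $Q=\{|\lambda|\leq\eta,\ \|u\|\leq\delta\}$ and that \eqref{box} holds. By \eqref{S}, $A$ is open in $\Sigma$ and $A\cup\{O\}$ is compact.

The set $A\cap\{\lambda\leq0\}$ does not meet $Q$, by the choice of $A$ and Lemma \ref{small}. Hence both $A\cap\{\lambda\leq0\}$ and $A\cap\{\lambda\geq\eta\}$ are compact. Since $A_\lambda$ is empty for $|\lambda|>\Lambda$, property (I) gives
\[
i_0(A_0)=0\qquad\text{and}\qquad i_\eta(A_\eta)=0 .
\]
Now consider
\[
F=\big(A\cup(\Sigma\cap Q)\big)\cap\{0\leq\lambda\leq\eta\}.
\]
This set is compact, and by \eqref{box} it is relatively open in $\Sigma\cap([0,\eta]\times X)$. Its fiber $F_0$ is the disjoint union of $A_0$ and $\{0\}$. The set $E=F_\eta\setminus A_\eta$ is compact and relatively open in $\Sigma_\eta$, and it is disjoint from $\cS_\eta$ because $\cS_\eta\cap Q_\eta\subset A_\eta$. By (I) and Lemma \ref{index},
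\[
1=i_0(A_0)+i_0(\{0\})=i_0(F_0)=i_\eta(F_\eta)=i_\eta(A_\eta)+i_\eta(E)=0,
\]
which is absurd.
\end{proof}

\subsection{Proof of the main result}
Recall Whyburn's lemma \cite[Chapter I]{Wh}: two points of a compact metric space either lie in a common continuum or are \emph{separated}, meaning that some clopen set contains one of them but not the other. The following consequence is known (see \cite{Al}); we include its proof.

\begin{lem}\label{top}
If two distinct points $y_\pm$ of a compact metric space $Y$ are not separated, then $Y\setminus\{y_+,y_-\}$ has a connected subset whose closure contains both of them.
\end{lem}

\begin{proof}
By Whyburn's lemma and Zorn's lemma there is a minimal continuum $C$ containing $y_\pm$. It has no isolated points, so it suffices to show that $C\setminus\{y_+,y_-\}$ is connected. Suppose that this set splits into two non-empty, relatively closed parts $D_1,D_2$. By minimality, the compact set $D_j\cup\{y_+,y_-\}$ contains no continuum through both points. It is therefore a disjoint union of compact sets $C_j^+\ni y_+$ and $C_j^-\ni y_-$. Then $C_1^+\cup C_2^+$ and $C_1^-\cup C_2^-$ disconnect $C$, a contradiction.
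\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We split the origin into two points, one for each sign of $\lambda$. By Lemma \ref{small}, the function
\[
\theta(\lambda,u)=\frac{\lambda}{|\lambda|+(\|u\|-\delta)^+}
\]
is well defined and continuous on $\cS$, and near $O$ it equals the sign of $\lambda$. Identify $\cS$ with the graph of $\theta$, and let $Y$ be this graph together with the points $y_\pm=(O,\pm1)$. By \eqref{S}, $Y$ is compact, and by Proposition \ref{count} the points $y_\pm$ are not separated in $Y$. Lemma \ref{top} yields a connected subset of $\cS$ which accumulates at $O$ both from $\lambda>0$ and from $\lambda<0$. Let $\cL$ be the component of $\cS$ containing it.

By \eqref{S}, $\cS$ is clopen in $\Sigma\setminus\{O\}$, and it consists of nontrivial solutions. Hence $\cL$ is a component of the set of all nontrivial non-negative solutions, and its closure $\cC=\cL\cup\{O\}$ is a continuum. Being connected, $\cL$ meets $\{\lambda=0\}$, which gives (1). Assertion (2) holds because $\cL\subset\cS$, and (3) is Lemma \ref{small} with $\tau=1$.

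For (4), let $0<\lambda_1<\eta$; negative values are treated in the same way. The connected set $\cL$ meets each of the open sets
\[
\{0<\lambda<\lambda_1,\ \|u\|<\delta\},\qquad \{\lambda>0,\ \|u\|<\delta\}\cup\{\lambda>\lambda_1\},
\]
and is contained in neither, so it meets both boundaries. By \eqref{box} and Lemma \ref{small}, the resulting points are of the form $(\lambda_1,u_1)$ with $0<\|u_1\|<\delta$ and $(\lambda_1,u_2)$ with $\|u_2\|>\delta$.
\end{proof}

\begin{rem}
Condition $(A_1)$ was used only in Proposition \ref{bound}. Under $(A_0)$ alone, Theorem \ref{main} holds whenever $\cS$ is bounded.
\end{rem}

\end{document}
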